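\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\UH}{\mathrm H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\dA}{\delta_{\mathrm{AMP}}}
\newcommand{\dB}{\delta_{\mathrm B}}
\newcommand{\tO}{\widetilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact Convergence of Amplitude-Based Message Passing\\ from an Uninformative Start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
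We study the recovery of a complex signal in dimension $n$ from $m\approx\delta n$ Gaussian
phaseless measurements by the AMP.A algorithm of Ma, Xu and Maleki. They showed that its
state evolution converges to the signal if $\delta>64/\pi^2-4$ and the start is correlated
with the signal. We remove the correlation hypothesis and prove convergence of the algorithm
itself, without smoothing. Above $64/\pi^2-4$, even from a start orthogonal to the signal, the
iterates converge to it exactly and geometrically with high probability. We also prove two
complementary facts: (i) the threshold is sharp, since below it an uninformative start remains
uninformative for polynomially many iterations, even under other continuation strategies;
(ii) an annealed version of the algorithm converges exactly from an uninformative start down to
the threshold of Bayesian state evolution, which is numerically $2.027$.
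\end{abstract}

\section{Motivation}
In complex phase retrieval one observes
\[
 y=|z|,\qquad z=Gx_*,\qquad G\in\C^{m\times n},\quad G_{ai}\overset{\rm iid}{\sim}\CN(0,1),
\]
where the modulus is entrywise, and seeks $x_*$ up to a global phase. We take $\|x_*\|=1$ and
$m=\lceil\delta n\rceil$. Semidefinite programming \cite{CSV} and gradient methods \cite{CLS}
solve this problem with unspecified constants in the number of measurements. Approximate message
passing (AMP) gives explicit constants through its state evolution (SE). Ma, Xu and Maleki
\cite{MXM18,MXM19} derived AMP.A from the amplitude loss and proved that its SE succeeds above
\[
 \dA=64/\pi^2-4\approx2.485 .
\]
Maillard et al.\ \cite{MLKZ} found numerically that the Bayesian SE succeeds above
$\dB\approx2.027$, which is conjectured to be the threshold for polynomial time. Mondelli and
Venkataramanan \cite{MV} justified SE after a spectral initialization.

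These SE guarantees need an informative start, and they let $n\to\infty$ at a fixed number of
iterations. For AMP.A they also need a smoothed nonlinearity. Three questions remain.
\begin{enumerate}
\item[Q.1] Does AMP.A need an informative start?
\item[Q.2] Do its actual iterates converge to the signal on a given instance?
\item[Q.3] Is $\dA$ its true threshold, and what must be changed to go lower?
\end{enumerate}

The closest work is that of Chen, Shen and Xu \cite{CSX}. For \emph{real} signals and
$\delta$ above the Bayesian threshold $\approx1.13$, they prove that randomly initialized Bayesian AMP reaches any
\emph{fixed} accuracy in $O(\log n)$ iterations. They build on the non-asymptotic analyses of Li
and Wei \cite{LW} and Li, Fan and Wei \cite{LFW}. These analyses propagate errors through the
derivative of the nonlinearity. The nonlinearity of AMP.A is discontinuous, the mean square of its
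derivative is infinite, and the algorithm uses the empirical mean of this unbounded derivative.
(For asymptotic SE with discontinuous denoisers, see \cite{RTA}.)

We answer Q.1--Q.3 for complex signals. Our proofs use Gaussian conditioning \cite{Bol,BM} in a
sequential form as in \cite{Lu,CSX}. The splitting of an iterate into signal, Gaussian part and
residual comes from \cite{LW}, and the division of the initial dynamics into a fluctuation stage
and a growth stage comes from \cite{LFW,CSX}. Local convergence of AMP by linearization was
studied for another model in \cite{CFM}. Section~\ref{sec:init} describes what we add.

\section{AMP.A Algorithm}
For vectors in $\C^m$ write $\av u=m^{-1}\sum_au_a$, $\av{u,v}=m^{-1}u^\UH v$ and
$\|u\|_m^2=\av{u,u}$. Let $\partial$ be the Wirtinger derivative in $p$, and put $\gamma=2/\delta$.
Starting from $x^0$ and $g^{-1}=0$, consider
\begin{equation}\label{amp}
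\begin{aligned}
 p^t&=Gx^t-\gamma g^{t-1},& g^t&=g_t(p^t,y),\\
 x^{t+1}&=2\bigl(-d_tx^t+m^{-1}G^\UH g^t\bigr),& d_t&=\av{\partial g_t(p^t,y)} .
\end{aligned}
\end{equation}
Up to normalization, AMP.A is the choice
\[
 g_t(p,y)=y\,p/|p|-p,\qquad d_t=\av{y/(2|p^t|)}-1 .
\]
We follow the quantities
\[
 \alpha_t=x_*^\UH x^t,\qquad \sigma_t=\|x^t-\alpha_tx_*\|,\qquad b_t=\|x^t\|,\qquad
 \dist(x^t)=\min_\theta\|x^t-e^{\mathrm i\theta}x_*\| .
\]
Inside expectations, $z,\phi,\phi'$ are independent $\CN(0,1)$ scalars, $y=|z|$, and $z^*$ is the
complex conjugate.

\begin{definition}
The SE of AMP.A is the map $(\alpha,\sigma^2)\mapsto(\psi_1,\psi_2)$ where, with $P=\alpha z+\sigma\phi$,
\[
 \psi_1=\E\frac{z^*P}{|z||P|},\qquad \psi_2=\frac4\delta\,\E(|P|-|z|)^2 .
\]
\end{definition}

We use the following main theorem of \cite{MXM18} (Theorem 2 there, proved in \cite[\S4.3]{MXM19}).

\begin{known}
If $\delta>\dA$, the SE started from any point with $0<|\alpha|\le1$ and $\sigma^2\le1$ satisfies
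$|\alpha|\to1$ and $\sigma^2\to0$.
\end{known}

We also consider a version that reaches the amplitude nonlinearity gradually. Let $R=I_1/I_0$ be the
ratio of modified Bessel functions, and set
\[
 \mathsf g_q(p,y)=y\,R\Bigl(\frac{2\sqrt q\,y|p|}{1-q}\Bigr)\frac p{|p|}-\sqrt q\,p\quad(0<q<1),
 \qquad \mathsf g_1(p,y)=y\frac p{|p|}-p .
\]
If $P=\sqrt q\,z+\sqrt{1-q}\,\phi$, then $\mathsf g_q(P,y)=\E[z-\sqrt qP\mid P,y]$ is the Bayesian
nonlinearity of \cite{SR}. The threshold of the Bayesian SE is
\[
 \dB=\sup_{0<q<1}\frac{q(1-q)}{\E|\mathsf g_q(P,y)|^2}.
\]
By reflection symmetry, the component of $z-\sqrt qP$ perpendicular to $P$ has conditional mean zero.
So the denominator is at most $(1-q)/2$, and $\dB\ge2$. The numerical value $2.027$ from \cite{MLKZ}
is not used in any proof.

\begin{definition}
Fix $q_0\in(0,1/2)$. Put $\hat q_0=0$ and $\hat q_t=1-4\|g^{t-1}\|_m^2/(\delta b_t^2)$ for $t\ge1$.
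\emph{Annealed AMP.A} is \eqref{amp} with $g_t(p,y)=\mathsf g_{\max(\hat q_t,q_0)}(p/b_t,y)$ as long as
$\hat q_t<1-q_0$. The first time this inequality fails it uses $\mathsf g_1(p/b_t,y)$, and from then
on it is AMP.A.
\end{definition}

This version uses the known normalization $\|x_*\|=1$. A floored empirical estimate of the overlap
is also used in \cite{CSX}.

\section{Main results}
Throughout, $x_*$ and $x^0$ are arbitrary deterministic sequences indexed by $n$, and ``w.h.p.''\
means with probability tending to one. By conditioning, the results apply to starts that are
independent of $G$. We use the assumption
\begin{equation}\label{start}
 |\alpha_0|\le1,\qquad \sigma_{\min}\le\sigma_0\le1,
\end{equation}
where $\sigma_{\min}>0$ is any constant. It allows $\alpha_0=0$, and a random unit vector satisfies it w.h.p.
We say that the algorithm \emph{converges exactly} if it is defined for all $t$ and
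$x^t\to e^{\mathrm i\theta}x_*$ for some $\theta$ as $t\to\infty$, with $n$ and $G$ fixed.

\subsection{The phase transition of AMP.A}
For $\delta>\dA$ define
\begin{equation}\label{Lstar}
 \Lambda_\star=\frac\pi{16}\Bigl(\pi+\sqrt{\pi^2+4\delta-16}\Bigr)>1,\qquad
 t_n=\frac{\log n}{2\log\Lambda_\star}.
\end{equation}

\begin{theorem}[exact convergence]\label{T1}
Let $\delta>\dA$ and assume \eqref{start}. Fix $r\in(\sqrt{2/\delta},1)$ and $\eta\in(0,1)$.
Then w.h.p.\ AMP.A converges exactly, and
\[
 \dist(x^t)\le r^{\,t-(1+\eta)t_n}\qquad\text{for all }t\ge(1+\eta)t_n .
\]
If $|\alpha_0|\le n^{-1/2}\log n$, the delay $t_n$ is sharp:
$\max_{t\le(1-\eta)t_n}|\alpha_t|\to0$ in probability.
\end{theorem}

\begin{theorem}[sharpness]\label{T2}
Let $2\le\delta<\dA$, assume \eqref{start}, and let $\alpha_0\to0$. There are an absolute constant
$c>0$ and a constant $C$ such that w.h.p.\ AMP.A satisfies
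\[
 |\alpha_t|/\|x^t\|\le C|\alpha_0|+n^{-0.4}\qquad\text{for all }t\le n^{c}.
\]
The same holds for $g_t(p,y)=yp/|p|-\lambda_tp$, where $\lambda_t\ge0$ is any function of
$y,x^0,\dots,x^t,p^0,\dots,p^{t-1}$ such that $\lambda_t\|x^t\|$ is bounded by a constant.
\end{theorem}

A general continuation strategy in \cite{MXM18} replaces the factor $2$ in the update of $x^{t+1}$, and in
$\gamma=2/\delta$, by an adaptive factor $2\lambda_{t+1}$. When $\lambda_t>0$, dividing the resulting
$x^t$ and $p^t$ by $\lambda_t$ gives the iteration in Theorem~\ref{T2}. Thus no tuning of the $\ell_2$
penalty with positive factors and bounded iterates lowers the threshold on this time scale.

\subsection{Below \texorpdfstring{$\dA$}{delta AMP}}
One can go below $\dA$ with a better start or with a better nonlinearity.

\begin{theorem}[the basin of the SE]\label{T3}
Let $\delta>2$ and $r\in(\sqrt{2/\delta},1)$. Suppose $(|\alpha_0|,\sigma_0)\to(\alpha,\sigma)$ with $\sigma>0$,
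and that the SE started from $(\alpha,\sigma^2)$ converges to $(1,0)$. Then w.h.p.\ AMP.A converges exactly
and $\dist(x^t)\le Cr^t$ for all $t$, with a constant $C$.
\end{theorem}

\begin{theorem}[annealing]\label{T4}
Let $\delta>\dB$ and $r\in(\sqrt{2/\delta},1)$, and let $q_0>0$ be small enough in terms of $\delta$.
Assume \eqref{start} and $\alpha_0\to0$. Then w.h.p.\ annealed AMP.A converges exactly, and
$\dist(x^t)\le r^{\,t-C\log n}$ for all $t\ge C\log n$, with a constant $C$.
\end{theorem}

\section{Initialization}\label{sec:init}
This section outlines why no initialization is needed. The proofs are in the appendices.

Given the past, $p^t$ is Gaussian. We average the nonlinearity over this fresh randomness \emph{before}
propagating errors. The averaged nonlinearity is smooth. Near $\alpha=0$ its derivative sees only the
first Hermite coefficient of $g_t$, so errors contract although the derivative of $g_t$ has infinite mean square.
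The argument requires \emph{every} entry of $p^t$ to keep some randomness, which we ensure by a
recursion for the smallest conditional variance (Appendix~\ref{A}).

Near the signal, errors contract at the same rate $\sqrt{2/\delta}$ as the distance itself. We can therefore
follow the iterates down to distance $n^{-3}$, where a deterministic argument applies (Appendix~\ref{B}).

Near $\alpha=0$, the overlap obeys $\alpha_{t+1}\approx\frac{\pi}{4b_t}\alpha_t+Z_t$ with $Z_t$ of order
$n^{-1/2}$. The multiplier settles above one precisely when $\delta>\dA$. The noise $Z_t$ is conditionally
rotation invariant, so the logarithm of the accumulated noise is a submartingale. This prevents cancellation,
and the algorithm creates its own initial correlation (Appendix~\ref{C}).

\section{Future work}
We do not settle the critical case $\delta=\dA$, and Theorem~\ref{T2} says nothing after $n^c$ iterations.
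We do not treat noise or non-Gaussian matrices. Whether some efficient algorithm succeeds without side
information for $2<\delta\le\dB$ remains open; the conjecture of \cite{MLKZ} says that none does below $\dB$.

\appendix
\section{One iteration}\label{A}
Put $L=n^\iota$. All probabilistic estimates concern times $t\le L$. Constants $c,C$ may depend on fixed
parameters, but not on $n$ or $t$. We write $X\lesssim Y$, or $X=\tO(Y)$, if $|X|\le L^jY$ for large $n$ with an
\emph{absolute} exponent $j$. Finitely many such exponents occur, and $\iota>0$ is taken so small that
$L^j\le n^{1/1000}$ for all of them.

We treat all nonlinearities
\[
 g(p)=g(p,y)=yh(p)-\lambda p,\qquad h(p)=R(\kappa y|p|)\,p/|p|,
\]
where $R(\infty)=1$, and $\lambda\in[0,L]$ and $\kappa\in[1/L,L]\cup\{\infty\}$ are determined by the past.
Let $D$ be the real derivative on $\C=\mathbb R^2$. Since $h$ is the gradient of a radial function, $Dg$ is symmetric,
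$\partial g$ is real, and $g(e^{\mathrm i\theta}p)=e^{\mathrm i\theta}g(p)$. The expansions of $R$ at $0$ and $\infty$ give
$|D^jh(p)|\le C_j|p|^{-j}$, uniformly in $\kappa y$. Define
\[
 \bar h_\tau(p)=\E_\phi h(p+\tau\phi),\qquad \bar g_\tau=y\bar h_\tau-\lambda p,\qquad \bar d_\tau=\partial\bar g_\tau .
\]
These solve the heat equation in $\tau^2$. Gaussian integration by parts applies to $h$ because
$h\in W^{1,1}_{\rm loc}(\mathbb R^2)$.

\subsection{Two tools}
\begin{lemma}\label{smooth}
Let $p=\hat p+\tau\phi$ and $A=|\hat p|+\tau$.
\begin{enumerate}
\item[(a)] $|D^j\bar h_\tau(\hat p)|\le C_jA^{-j}$ and $\E[(1+|\phi|)^j/|p|]\le C_j/A$.
\item[(b)] $|h(p_1)-h(p_2)|\le C\min(1,|p_1-p_2|/|p_1|)$ for all $p_1,p_2$.
\item[(c)] $\mathbb P(|p|<\tau/n)\le n^{-2}$. The variable $k=\partial h(p)\mathbf 1\{|p|\ge\tau/n\}$ satisfies
$|\E k-\partial\bar h_\tau(\hat p)|\le C\tau/(nA^2)$ and $\Var k\le C\tau^2A^{-4}\log n$.
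\end{enumerate}
\end{lemma}
\begin{proof}
If $|\hat p|\le\tau$, differentiate the Gaussian kernel for the first bound in (a), and integrate $|p|^{-1}$ or
$|p|^{-2}$ against the bounded density for the other bounds in (a) and (c). If $|\hat p|>\tau$, split smoothly
at $|p|\approx|\hat p|/2$. On the inner part the density is at most $C\tau^{-2}e^{-c|\hat p|^2/\tau^2}$, which gains any
power of $\tau/|\hat p|$. On the outer part use $|D^jh|\le C_j|\hat p|^{-j}$; in particular
$|\partial h(p)-\partial h(\hat p)|\le C\tau|\phi|/|\hat p|^2$ there. For (b), use the mean value theorem if
$|p_1-p_2|\le|p_1|/2$, and $|h|\le1$ otherwise.
\end{proof}

The next bound is a second-order form of the inequality in \cite{CDP}.

\begin{lemma}\label{var}
Let $X\sim\CN(0,\Sigma)$ with $\Sigma\preceq I$ and $\Sigma_{aa}\ge\nu$ for all $a$. Then
$\Var\sum_af_a(X_a)\le\nu^{-1}\sum_a\Var f_a(X_a)$.
\end{lemma}
\begin{proof}
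The correlation matrix $\Sigma'$ has norm at most $1/\nu$. Expand each $f_a$ in complex Hermite polynomials.
Different bidegrees are orthogonal. The Gram matrix in bidegree $(j,k)\ne(0,0)$ is the entrywise product of $j$ copies of
$\Sigma'$ and $k$ copies of its conjugate. By Schur's inequality, entrywise multiplication by a correlation matrix does not
increase the operator norm.
\end{proof}

\subsection{An exact decomposition}
Let $H$ be the restriction of $G$ to $x_*^\perp$; it is independent of $z$. Let $e_0=(x^0-\alpha_0x_*)/\sigma_0$.
Recursively, let $w_t$ be the Gram--Schmidt direction of $g^t$ against $W_{t-1}=\mathrm{span}(w_0,\dots,w_{t-1})$.
Write the component of $H^\UH w_t$ orthogonal to $e_0,\dots,e_t$ as $\chi_te_{t+1}$, with $\|e_{t+1}\|=1$ and $\chi_t>0$.
In degenerate cases choose any admissible unit vector.

Reveal $z,He_0,H^\UH w_0,He_1,\dots$ in this order. At each stage the unrevealed block of $H$ is standard Gaussian. Hence
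$\chi_t^2$ is conditionally a sum of $n-t-2$ standard exponentials. Since $H^\UH w_j\in\mathrm{span}(e_0,\dots,e_{j+1})$,
\[
 He_t=\tilde\phi_t+\chi_{t-1}w_{t-1},\qquad \tilde\phi_t=P_{W_{t-1}}^\perp\phi_t,\qquad \chi_{-1}=0 .
\]
Here $\phi_t\sim\CN(0,I_m)$, completed by auxiliary randomness, is independent of the $\sigma$-field $\cF_t$ generated by
$z$ and by $\phi_k,He_k,H^\UH w_k$ for $k<t$. The vectors $x^t$, $g^{t-1}$ and the function $g_t$ are $\cF_t$-measurable.

Write $x^t=\alpha_tx_*+\sum_{k\le t}\beta_{t,k}e_k$. Define the Onsager errors
$\eta_k=\av{\tilde\phi_k,g^t}-d_t\beta_{t,k}$ for $k\le t$, and $\eta_{t+1}=0$. Then \eqref{amp} reads
\begin{equation}\label{beta}
 \alpha_{t+1}=2\av{z,g^t}-2d_t\alpha_t,\qquad
 \beta_{t+1,k}=2\eta_k+\tfrac2m\chi_{k-1}w_{k-1}^\UH g^t\quad(k\le t+1).
\end{equation}
Put $\tau_t=\beta_{t,t}\ge0$ and $\rho_t^2=\sum_{k<t}|\beta_{t,k}|^2$, so that $\sigma_t^2=\rho_t^2+\tau_t^2$.
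Substitution in \eqref{amp} gives
\[
 p^t=\hat p^t+\tau_t\tilde\phi_t,\qquad \hat p^t=v^t+\xi^t,\qquad v^t=\alpha_tz+\sum_{k<t}\beta_{t,k}\phi_k .
\]
The residual $\xi^t\in W_{t-1}$ is $\cF_t$-measurable, $\xi^0=0$, and
\begin{equation}\label{xi}
 \xi^{t+1}=2\sum_{k=1}^t\eta_k\chi_{k-1}w_{k-1}
 +\sum_{k\le t}\Bigl(\frac{2\chi_k^2}m-\gamma\Bigr)w_kw_k^\UH g^t-\sum_{k\le t}\beta_{t+1,k}P_{W_{k-1}}\phi_k .
\end{equation}
Let $\nu_{t,a}=(P^\perp_{W_{t-1}})_{aa}$ be the conditional variance of $\tilde\phi_{t,a}$, and let $\nu_t=\min_a\nu_{t,a}$. Set
\[
 s_t^2=2(1-|\alpha_t|)^2+\sigma_t^2,\qquad \cE_t=\|\xi^t\|_m,\qquad
 M_t=1+\frac{\sqrt n\,\cE_t}{s_t},\qquad Q_t=\frac{s_t}{\sqrt{\nu_t}\,\tau_t}.
\]

Let $\Omega_t\in\cF_t$ be the event that the following hold.
\begin{enumerate}
\item[(i)] All entries of $z,\phi_0,\dots,\phi_{t-1}$ have modulus at most $L$, and $\min_ay_a\ge n^{-1/2}/L$.
\item[(ii)] $\|1/y\|_m\le L$ and $\av{y^4}\le3$. For $k<t$, $|\chi_k^2-n|\le L\sqrt n$ and $\|P_{W_{k-1}}\phi_k\|\le L$.
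\item[(iii)] The bounds \eqref{lln} below hold for the finitely many families of functions used in this paper.
\end{enumerate}
Each family consists of functions $F$ of a row $X=(z_a,\phi_{0,a},\dots,\phi_{t-1,a})$. It has $O(L)$ parameters, namely
$\alpha,\beta,\kappa,\lambda$, scales $\tau\ge n^{-5}$ and a unit vector in $\C^t$. On the rows allowed by (i), $F$ is
$n^{O(1)}$-Lipschitz in these parameters. Uniformly in the parameters and in $A\ge n^{-10}$, the bounds are
\begin{equation}\label{lln}
\begin{aligned}
 |F|\lesssim A(1+\|X\|)^j/y\ &\Longrightarrow\ \av F-\E F\lesssim An^{-1/2},\\
 |F|\lesssim A(1+\|X\|)^j\ &\Longrightarrow\ \|F\|_m-\|F\|_{L^2}\lesssim An^{-1/2}.
\end{aligned}
\end{equation}
To obtain them, restrict $F$ to the rows allowed by (i). In the first case this changes $\E F$ by $\tO(An^{-1/2})$, and the
restricted function has variance $\tO(A^2)$ and supremum $\tO(A\sqrt n)$. In the second case it changes $\E|F|^2$ by
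$\tO(A^2/n)$, and $|F|^2$ has variance $\tO(A^2\E|F|^2)$ and supremum $\tO(A^2)$. Apply Bernstein's inequality at level
$e^{-L^3}$ on a polynomially fine net, which has $e^{O(L\log n)}$ points. Parts (i) and (ii) are elementary, using that $y^2$ is
exponential. Thus w.h.p.\ $\Omega_t$ holds for all $t\le L$.

\subsection{The one-step estimate}
Drop the index $t$. Let $V=\alpha z+\rho\phi'$ and $P=V+\tau\phi$. With the parameters frozen, define
\begin{gather*}
 \Psi_1=2\E[z^*g(P)]-2\alpha\E\,\partial g(P),\qquad \Psi_2=\frac4\delta\E|g(P)|^2,\qquad
 \Psi_3=\frac4\delta\E|\bar g_\tau(V)|^2,\\
 \Gamma=\sup_{\phi''}\|D\bar g_\tau(V)\phi''\|_{L^2}+\rho\,\|D\bar d_\tau(V)\|_{L^2}.
\end{gather*}
The supremum is over $\phi''\sim\CN(0,1)$ such that $(\phi',\phi'')$ is jointly complex Gaussian and independent of $z$.
For AMP.A, integration by parts in $z$ gives $(\Psi_1,\Psi_2)=(\psi_1,\psi_2)$.

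Call $t$ \emph{regular} if $\Omega_t$ holds, $n^{-4}\le s\le L$, $Q\le L$, $M\le n^{1/100}$, and either $g_t$ is the AMP.A
nonlinearity or $s\ge1/L$.

\begin{proposition}\label{step}
At a regular time, with conditional probability $1-O(L^{-2})$,
\begin{align}
 |\alpha_{t+1}-\Psi_1|+|d_t-\E\,\partial g(P)|&\le s\varepsilon,\label{P1}\\
 |\sigma_{t+1}^2-\Psi_2|+\bigl|\tfrac4\delta\|g^t\|_m^2-\Psi_2\bigr|&\le s^2\varepsilon,\label{P2}\\
 \rho_{t+1}&\le\sqrt{\Psi_3}+s\varepsilon,\label{P3}\\
 \nu_{t+1}\tau_{t+1}^2&\ge\nu_t(\Psi_2-\Psi_3-s^2\varepsilon),\label{P4}\\
 \cE_{t+1}&\le(2\Gamma/\sqrt\delta+\varepsilon)\,\cE_t+\tO(sn^{-1/2}),\label{P5}
\end{align}
where $\varepsilon=\tO(M^3n^{-1/2})\le n^{-0.4}$.
\end{proposition}

The last term of \eqref{P5} does not involve $M$. This is what closes the inductions below. By a union bound, w.h.p.\ the
proposition holds at all regular times $t\le L$, and we work on this event.

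\begin{proof}
We may assume the bounds in (i) and (ii) for $\phi_t$ and $\chi_t$.

\emph{Step 1: conditional means and fluctuations.} Given $\cF_t$, we have $p_a\sim\CN(\hat p_a,\tau_a^2)$ with
$\tau_a^2=\nu_{t,a}\tau^2$ and $s/L\le\tau_a\le\tau\le s$. In particular $\nu_t\ge L^{-2}$. Put
\[
 \ell_a=1-\nu_{t,a},\qquad K_a=1+|\xi_a|/s,\qquad J_a=\min(K_a,\,sK_a^2/y_a).
\]
Then $\|\ell\|_m^2\le\av\ell=t/m$, $\|K\|_m\le2$, $\|K\|_\infty\le CM$ and $\|J\|_m\lesssim\min(1,M^2s)$.
Let $p'$ lie on the segment $[v_a,\hat p_a]$ and let $\tau'\in[\tau_a,\tau]$. Since $|p'-\alpha z_a|\lesssim sK_a$,
\[
 \frac{y_a}{|p'|+\tau'}\lesssim K_a,\qquad |g(p'+\tau'\phi)|\lesssim s(K_a+|\phi|).
\]
For AMP.A the second bound uses $|g(p)|=|y-|p||$; otherwise it uses $s\ge1/L$. By Lemma~\ref{smooth}(a), at these points
\begin{equation}\label{der}
 |D\bar g|+|\bar d|\lesssim K_a,\qquad s|D^2\bar g|\lesssim K_a,\qquad s|D\bar d|+s^2|D^2\bar d|\lesssim J_a .
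\end{equation}
Let $\mu=\E[g^t\mid\cF_t]$ and $\zeta=g^t-\mu$. The heat equation gives
\begin{equation}\label{heat}
 \mu_a-\bar g_\tau(\hat p_a)\lesssim\ell_asK_a,\qquad
 \bar d_{\tau_a}(\hat p_a)-\bar d_\tau(\hat p_a)\lesssim\ell_aJ_a .
\end{equation}
Lemma~\ref{var}, Chebyshev's inequality and \eqref{heat} now yield, with the required probability,
\begin{equation}\label{fluct}
\begin{aligned}
 \av{f,g^t}&=\av{f,\bar g_\tau(\hat p)}+\tO(sn^{-1/2})\qquad(f=z,\phi_0,\dots,\phi_{t-1}),\\
 \av{\tilde\phi_t,g^t}&=\tau\av{\bar d_\tau(\hat p)}+\tO(sn^{-1/2}),\\
 d_t&=\av{\bar d_\tau(\hat p)}+\tO(\|J\|_mn^{-1/2}),\\
 \|g^t\|_m^2&=\E[\|g^t\|_m^2\mid\cF_t]+\tO(M^2s^2n^{-1/2}).
\end{aligned}
\end{equation}
In the second line, integration by parts shows that the exact mean is $\tau m^{-1}\sum_a\nu_{t,a}\bar d_{\tau_a}(\hat p_a)$.
In the third line we first truncate as in Lemma~\ref{smooth}(c). This changes no term except with probability $m/n^2$, and the
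$a$-th term then has standard deviation $\tO(J_a)$ and bias $\tO(J_a/n)$. In the same way, for any $O(L)$ prescribed
$\cF_t$-measurable vectors $f$,
\begin{equation}\label{lin}
 f^\UH\zeta\lesssim Ms\|f\| .
\end{equation}
Write $P^\perp=P^\perp_{W_{t-1}}$. We apply \eqref{lin} to $\mu$, $P^\perp\mu$, $w_0,\dots,w_{t-1}$ and two more vectors named in
Appendix~\ref{C}. In particular $\|P_{W_{t-1}}\zeta\|\lesssim Ms$. Also $\|\zeta\|_\infty\lesssim Ms$ and
$\|g^t\|_m+\|\mu\|_m\lesssim s$.

\emph{Step 2: the Onsager errors.} By \eqref{fluct}, $\eta_t\lesssim sn^{-1/2}$. Let $\Phi=[\phi_0,\dots,\phi_{t-1}]$, and let
$\eta',\beta'$ collect the coordinates $k<t$. For a unit vector $u\in\C^t$, (ii) and \eqref{fluct} give
\[
 u^\UH\eta'=\av{\Phi u,\bar g_\tau(v+\xi)}-u^\UH\beta'\av{\bar d_\tau(v+\xi)}+\tO(sn^{-1/2}).
\]
Expand in $\xi$. The constant term has population mean zero by integration by parts, so it is $\tO(sn^{-1/2})$ by \eqref{lln}.
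The real part of the linear term is at most
\[
 \cE\bigl(\|D\bar g_\tau(v)\Phi u\|_m+\rho\|D\bar d_\tau(v)\|_m\bigr)\le\cE\bigl(\Gamma+\tO(n^{-1/2})\bigr).
\]
By \eqref{der}, the remainder is $\tO(M\cE^2/s)=\tO(M^2n^{-1/2}\cE)$. Hence
\[
 \|\eta\|\le(\Gamma+\varepsilon)\cE+\tO(sn^{-1/2}).
\]
Since $\Gamma\lesssim1$, we get $\|\eta\|\le s\varepsilon$, and then $\sigma_{t+1}\lesssim s$ by \eqref{beta}. The $w_k$ are
orthonormal, so \eqref{xi} and (ii) prove \eqref{P5}.

\emph{Step 3: state evolution.} By \eqref{der}, replacing $\hat p$ by $v$ costs $\tO(M\cE)$ in $\|\bar g_\tau(\hat p)\|_m$ and in
$\av{z,\bar g_\tau(\hat p)}$. It costs $\tO(M^2\cE\|1/y\|_m)$ in $\av{\bar d_\tau(\hat p)}$. Moreover
$\bar d_\tau(v)+\frac12\lesssim s(1+\|X\|)^j/y$. For AMP.A this follows from $\partial g+\frac12=(y-|p|)/(2|p|)$ and
Lemma~\ref{smooth}(a); otherwise it follows from $s\ge1/L$. Thus \eqref{lln}, \eqref{fluct} and \eqref{beta} give \eqref{P1}.
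With \eqref{heat} we also get
\begin{equation}\label{mu}
 \bigl|\tfrac2{\sqrt\delta}\|\mu\|_m-\sqrt{\Psi_3}\bigr|\le s\varepsilon .
\end{equation}
By Lemma~\ref{smooth}(a),(b),
\[
 \E[|g^t_a|^2\mid\cF_t]-\E_\phi|g(v_a+\tau\phi)|^2\lesssim sK_a^2(|\xi_a|+s\ell_a).
\]
Averaging and using \eqref{lln} gives the second half of \eqref{P2}. The first half follows from \eqref{beta}. Likewise
\eqref{P3} follows from \eqref{beta}, \eqref{mu} and $\|P_{W_{t-1}}g^t\|\le\|\mu\|+\tO(Ms)$.

\emph{Step 4: the smallest conditional variance.} Let $f_a$ be the normalized $a$-th column of $P^\perp$. Since
$w_t=P^\perp g^t/\|P^\perp g^t\|$,
\[
 \nu_{t+1,a}\|P^\perp g^t\|^2=\nu_{t,a}\bigl(\|P^\perp g^t\|^2-|f_a^\UH g^t|^2\bigr).
\]
By \eqref{lin}, $\|P^\perp g^t\|^2=\|P^\perp\mu\|^2+\|\zeta\|^2+\tO(M^2s^2\sqrt n)$. For every $a$,
\[
 |f_a^\UH g^t|\le\|P^\perp\mu\|+\nu_t^{-1/2}\bigl(|\zeta_a|+\|P_{W_{t-1}}\zeta\|\bigr)\le\|P^\perp\mu\|+\tO(Ms).
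\]
The terms $\|P^\perp\mu\|^2$ cancel, so the bracket is at least $\|\zeta\|^2-\tO(M^2s^2\sqrt n)$. By \eqref{lin}, \eqref{P2}
and \eqref{mu}, $\frac4\delta\|\zeta\|_m^2\ge\Psi_2-\Psi_3-s^2\varepsilon$. Finally
$\tau_{t+1}=2\chi_t\|P^\perp g^t\|/m$, which proves \eqref{P4}.
\end{proof}

Call the state \emph{nondegenerate} if $\tau_t\ge c$, $\nu_t\ge c$, $b_t\le C$ and $M_t\lesssim1$. The initial state is
nondegenerate, since $\tau_0=\sigma_0$, $\nu_0=1$ and $\xi^0=0$.

\begin{lemma}\label{finite}
Suppose $\lambda\le C$ and $\kappa\in[c,C]\cup\{\infty\}$. After a bounded number of steps a nondegenerate state is still
nondegenerate, with new constants. At each of these steps $(\alpha_{t+1},\sigma_{t+1}^2)=(\Psi_1,\Psi_2)+o(1)$.
\end{lemma}
\begin{proof}
The parameters lie in a compact set. On it $\Gamma$ is bounded, and
$\Psi_2-\Psi_3=\frac4\delta\E\Var(g(P)\mid V,y)$ is continuous and positive. Apply Proposition~\ref{step}.
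\end{proof}

\section{Convergence near the signal}\label{B}
In this appendix the algorithm is AMP.A, $\delta>2$, and $r\in(\sqrt\gamma,1)$.

\begin{lemma}\label{near}
For small $s$,
\begin{gather*}
 |1-|\Psi_1||+|\sqrt{\Psi_2}-\sqrt\gamma\,s|\le Cs^{3/2},\\
 \Psi_2-\Psi_3\ge\gamma\tau^2(1-Cs^{1/4}),\qquad \Gamma\le2^{-1/2}+CQ^2s^{1/8}.
\end{gather*}
\end{lemma}
\begin{proof}
By rotation take $\alpha>0$ and $z=y$. Put $\Delta=P-y$, so that $\E(\Re\Delta)^2=s^2/2$. We have
\[
 1-\Re(P/|P|)\le C(|\Delta|/y)^{3/2},\qquad |g(P)+\Re\Delta|\le C|\Delta|^{3/2}y^{-1/2}.
\]
Since $\E y^{-3/2}<\infty$, the first line follows.

Let $\Pi$ be the projection on the real axis, so that $Dg(y)=-\Pi$. The event $\{y\ge s^{1/4},\ |V-y|\le s^{1/2}\}$ has
probability $1-O(s^{1/2})$. On it, $|D\bar g_\tau(V)+\Pi|\le Cs^{1/4}$ by Lemma~\ref{smooth}(a) and the heat equation.
Projecting on linear functions of $\phi$ gives
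$\Var(g(P)\mid V,y)\ge\frac{\tau^2}2\|D\bar g_\tau(V)\|_F^2$. This proves the bound on $\Psi_2-\Psi_3$.

The variable $K=1+y/(|V|+\tau)\le2+|V-y|/\tau$ has $L^k$ norm at most $C_kQ$. Everywhere, $|D\bar g_\tau(V)|\le CK$ and
$|D\bar d_\tau(V)|\le CK^{3/2}(y\tau)^{-1/2}$. By H\"older's inequality,
\[
 \|D\bar g_\tau(V)\phi''\|_{L^2}\le\|\Pi\phi''\|_{L^2}+CQs^{1/8},\qquad
 \rho\|D\bar d_\tau(V)\|_{L^2}\le CQ^2s^{1/2}.
\]
Finally $\|\Pi\phi''\|_{L^2}=2^{-1/2}$.
\end{proof}

\begin{lemma}\label{local}
W.h.p.\ $G$ has the following property. From every state with $E=\dist(x^t)+\|g^{t-1}\|_m\le n^{-3}$, AMP.A converges
exactly, and $\dist(x^{t+k})\le C(\log n)\,r^kE$ for all $k\ge0$.
\end{lemma}
\begin{proof}
W.h.p.\ $\min y_a\ge n^{-0.6}$, $\|1/y\|_m\le\log n$ and $\|G\|\le C\sqrt m$. Multiply the rows of $G$ by phases so that $z=y$.
This does not change the iterates $x^t$, and $H$ remains Gaussian and independent of $y$. Let $B$ be the real
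$m\times(2n-2)$ matrix of $x_\perp\mapsto\Re(Hx_\perp)$; its entries are independent $N(0,1/2)$.

Before each step rotate the state so that $x=(1+a)x_*+x_\perp$ with $a$ real. Let $X=(a,x_\perp,g^-)$, where $g^-$ is the previous
message, and put $\|X\|=|a|+\|x_\perp\|+\|g^-\|_m$. If $\|X\|\le n^{-2}$, then $|p_a-y_a|\le y_a/2$ for every row. Taylor expansion
shows that the next state is $\cL X+O(n^2\|X\|^2)$, and that the next rotation angle is $O(n^2\|X\|^2)$. With $u^-=-\Re g^-$, the
linear map $\cL$ is
\[
 u=ay+Bx_\perp+\gamma u^-,\qquad g=-u,\qquad x_\perp^+=x_\perp-\tfrac2mB^{\mathrm T}u,\qquad a^+=a-\av{(2y-1/y)u}.
\]
We claim that w.h.p.\ $\|\cL^k\|\le C(\log n)r^k$ for all $k$. Given the claim, variation of constants and induction give
$\|X_k\|\le2C(\log n)r^k\|X_0\|$. The rotation angles are then summable, and the lemma follows.

Write $2y-1/y=\varkappa y+y_\perp$ with $y_\perp\perp y$. Then $\varkappa=2-1/\av{y^2}\to1$. Put
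$B_0=[\sqrt{\varkappa/m}\,y,\ \sqrt{2/m}\,B]$. Use the coordinates $e=(a\sqrt{2/\varkappa},x_\perp)$ and
$\tilde u=\sqrt{2/m}\,u$. In these coordinates $\cL=(I-\mathbf e\mathbf f^{\mathrm T})\cL_0$, where $\mathbf e$ is the first
coordinate vector, $\mathbf f=(0,y_\perp/\sqrt{\varkappa m})$ has norm $O(\log n)$, and $\cL_0$ is the heavy-ball iteration
\[
 \tilde u=B_0e+\gamma\tilde u^-,\qquad e^+=e-B_0^{\mathrm T}\tilde u .
\]
The singular values of an $m\times k$ matrix with independent $N(0,1/m)$ entries lie within $o(1)$ of
$[1-\sqrt{k/m},1+\sqrt{k/m}]$ w.h.p.\ \cite{DS}. The first column of $B_0$ is independent of the others and has norm $1+o(1)$.
By rotation invariance the same conclusion holds for $B_0$, with $k/m\to\gamma$.

In a singular basis, $\cL_0$ splits into scalar blocks $\gamma$ and into $2\times2$ blocks with determinant $\gamma$ and trace
$1+\gamma-\varsigma^2$, one for each singular value $\varsigma$. These traces have modulus at most $2\sqrt\gamma+o(1)$.
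By compactness, $\|\cL_0^k\|\le Cr_0^k$ for any fixed $r_0\in(\sqrt\gamma,r)$.

Given $y$ and the singular values, the law of the $\tilde u$-component of $\cL_0^k\mathbf e$ is invariant under rotations fixing
$y$. So the conditional mean of $|\mathbf f^{\mathrm T}\cL_0^k\mathbf e|$ is at most $Cr_0^k\|\mathbf f\|/\sqrt{m-1}$. Hence w.h.p.\
$\sum_{k\ge1}r^{-k}|\mathbf f^{\mathrm T}\cL_0^k\mathbf e|\le1/2$. Expand $\cL^k$ by the positions of the rank-one factor and sum
the resulting geometric series. This gives $\sum_kr^{-k}\|\cL^k\|\le C(1+\|\mathbf f\|)$, as claimed.
\end{proof}

\begin{proposition}\label{finish}
There is $s_\circ>0$, depending only on $\delta$, with the following property. Suppose that at a time $t_2=O(\log n)$ the state is
nondegenerate and $s_{t_2}\le s_\circ$, and that AMP.A is run from then on. Then w.h.p.\ it converges exactly, with
$\dist(x^t)\le Cr^{t-t_2}$ for all $t\ge t_2$.
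\end{proposition}
\begin{proof}
At regular times, Proposition~\ref{step} and Lemma~\ref{near} give
\begin{align*}
 s_{t+1}&=\sqrt\gamma\,s_t\bigl(1+O(s_t^{1/2}+\varepsilon)\bigr),\\
 Q_{t+1}&\le Q_t\bigl(1+Cs_t^{1/4}+CL^2\varepsilon\bigr),\\
 \cE_{t+1}/s_{t+1}&\le\bigl(1+CQ_t^2s_t^{1/8}+C\varepsilon\bigr)\cE_t/s_t+\tO(n^{-1/2}).
\end{align*}
For small $s_\circ$, the first line makes $s_t$ decay geometrically. Thus $\sum_ts_t^{1/8}\le C$ and
$s_t\asymp\gamma^{(t-t_2)/2}$. The second line then gives $Q_t\le C$, and the third gives $M_t\lesssim1$. By induction all times are
regular until $s_t\le n^{-3.5}$, which takes $\Theta(\log n)$ steps. At that time $\dist(x^t)\le s_t$, and
$\|g^{t-1}\|_m\le Cs_t$ by \eqref{P2}. Apply Lemma~\ref{local}. Its factor $\log n$ is absorbed because $r>\sqrt\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The SE map is continuous on $\{\sigma>0\}$ and preserves this set. After a fixed number of steps its orbit has $s<s_\circ/2$.
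Apply Lemma~\ref{finite} and then Proposition~\ref{finish}.
\end{proof}

\section{The dynamics near zero overlap}\label{C}
Assume \eqref{start} and $\alpha_0\to0$. Consider nonlinearities with $\kappa_t=\kappa^\circ/b_t$, where
$\kappa^\circ\in(0,\infty]$ is fixed, and with $\lambda_tb_t\le C$. Define
\[
 T_t(y)=\bar d_{b_t}(0)=T^\circ(y)/b_t-\lambda_t,\qquad
 \Lambda_t=2\E[(y^2-1)T_t]=\Lambda^\circ/b_t,\qquad f_t^2=\frac4\delta\E|g_t(b_t\phi)|^2 .
\]
Here $T^\circ$ and $\Lambda^\circ$ depend only on $\kappa^\circ$, and $f_t$ lies in a compact subset of $(0,\infty)$.
For $\kappa^\circ=\infty$,
\begin{equation}\label{explicit}
 T^\circ=\frac{\sqrt\pi}2y,\qquad\Lambda^\circ=\frac\pi4,\qquad f_t=f(\lambda_tb_t),\qquad
 f(b)^2=\frac4\delta\Bigl(b-\frac\pi4\Bigr)^2+\frac{\pi^2}{16}\frac{\dA}\delta .
\end{equation}

\subsection{Stability}
Let $\omega_t=|\alpha_t|+\rho_t$ be small and $c\le b_t\le C$. Rotation equivariance gives $\bar g_\tau(0)=0$ and
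$D\bar g_{b_t}(0)=T_tI$. Since $\sigma_t$ and $\tau_t$ equal $b_t+O(\omega_t^2)$, Taylor expansion gives
\begin{gather*}
 \Psi_1=(\Lambda_t+O(\omega_t))\alpha_t,\qquad\sqrt{\Psi_2}=f_t+O(\omega_t),\qquad\Gamma\le\|T_t\|_{L^2}+C\omega_t,\\
 \sqrt{\Psi_3}\le\tfrac2{\sqrt\delta}\|T_t\|_{L^2}\,\rho_t+C|\alpha_t|+C\omega_t^2 .
\end{gather*}
Given $y$, the variable $b_tT_t(y)\phi$ is the projection of $g_t(b_t\phi)$ on $\phi$. The remainder is nonzero because $h$ is not
linear, and it does not depend on $\lambda_t$ or $b_t$. Therefore
\[
 \tfrac2{\sqrt\delta}\,b_t\|T_t\|_{L^2}\le(1-c)f_t .
\]
So for some constant $\vartheta<1$, at regular times with $\omega_t$ small, Proposition~\ref{step} gives
\begin{equation}\label{rec}
\begin{aligned}
 \alpha_{t+1}&=(\Lambda_t+O(\omega_t))\alpha_t+O(\varepsilon),& b_{t+1}&=f_t+O(\omega_t+\varepsilon),\\
 \rho_{t+1}/b_{t+1}&\le\vartheta\rho_t/b_t+C(|\alpha_t|+\varepsilon),&
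 \cE_{t+1}/b_{t+1}&\le\vartheta\cE_t/b_t+\tO(n^{-1/2}),\\
 \nu_{t+1}&\ge\nu_t(1-C\omega_t^2-C\varepsilon).
\end{aligned}
\end{equation}
We use these recursions in three cases.
\begin{enumerate}
\item[(I)] \emph{AMP.A with $\delta>\dA$.} On $[0,\pi/2]$ we have $f\le2/\sqrt\delta<\pi/2$ and
$|f'|\le\pi/(2\sqrt\delta)$. The latter is below one because $\dA>2.48>\pi^2/4$. So $f$ is a contraction of this interval.
Its fixed point $b_\star$ solves $(\delta/4-1)b^2+\pi b/2-1=0$, and $\pi/(4b_\star)$ is the number $\Lambda_\star>1$ in \eqref{Lstar}.
\item[(II)] \emph{The setting of Theorem~\ref{T2}.} By \eqref{explicit}, $\pi/(4f_t)\le\sqrt{\delta/\dA}<1$. For AMP.A itself,
$f\le\sqrt2<\pi/2$ on $[0,\pi/2]$, so $\lambda_tb_t=b_t$ stays in this interval.
\item[(III)] \emph{$g_t(p,y)=\mathsf g_{q_0}(p/b_t,y)$.} Here $f_t$ is a constant $b_\star$. We put $\Lambda_\star=\Lambda^\circ/b_\star$,
and check in Appendix~\ref{D} that $\Lambda_\star>1$.
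\end{enumerate}

\begin{lemma}\label{stable}
Fix a small constant $a_\circ>0$, and let $t_1$ be the first time that $|\alpha_t|\ge a_\circ$. In all three cases, the state is
nondegenerate for $t\le\min(t_1,L)$. In cases (I) and (III), over any interval of $k$ steps before this time, the products of the
$\Lambda_t$ and of the multipliers $|\Lambda_t+O(\omega_t)|$ in \eqref{rec} are both $\asymp\Lambda_\star^k$.
\end{lemma}
\begin{proof}
We use induction on $t$, with constants that do not depend on $t$. The recursion for $\cE$ gives $M_t\lesssim1$, so
$\varepsilon\lesssim n^{-1/2}$. The recursion for $\rho$ gives
\begin{equation}\label{omega}
 \omega_t\le C\max_{k\le t}|\alpha_k|+\tO(n^{-1/2}),\qquad \sum_{k\le t}\omega_k\le C\sum_{k\le t}|\alpha_k|+o(1).
\end{equation}
So $\omega_t\le Ca_\circ$ stays small, $c\le b_t\le C$, and $\tau_t\ge c$. In cases (I) and (III), for some $\vartheta'<1$,
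\begin{equation}\label{bstar}
 |b_t-b_\star|\le C\vartheta'^{\,t}+C\sum_{k<t}\vartheta'^{\,t-k}\omega_k+\tO(n^{-1/2}).
\end{equation}
The multiplier of $\alpha_t$ is thus always at least $c$, and it is at least $1+c$ after a bounded number of steps. Summing the
recursion gives $\sum_{k\le t}|\alpha_k|\le C$. In case (II) the multiplier is at most $1-c$ for $t\ge1$, which gives the same bound.
Hence $\sum_k\omega_k\le C$, so $\nu_t\ge c$ and $t$ is regular. This closes the induction. By \eqref{bstar},
$\sum_k|\Lambda_k-\Lambda_\star|\le C$, which gives the products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In case (II), \eqref{rec} gives $|\alpha_t|\le C|\alpha_0|+\tO(n^{-1/2})$ for $t\le\min(t_1,L)$. So $t_1>L=n^\iota$.
Since $b_t\ge c$, the theorem follows.
\end{proof}

\subsection{Escape}
\begin{proposition}\label{escape}
In cases (I) and (III), for each fixed $\eta'\in(0,0.1)$, w.h.p.
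\[
 t_1\le(1/2+\eta')\log n/\log\Lambda_\star+C .
\]
\end{proposition}
\begin{proof}
Let $t'$ be the first time that $|\alpha_t|\ge n^{-0.45}$. By \eqref{rec} and Lemma~\ref{stable},
$|\alpha_{t'+k}|\ge c\Lambda_\star^kn^{-0.45}$ until time $t_1$. It is therefore enough to show that $t'\le N$, where
$N=\lfloor(0.05+\eta')\log n/\log\Lambda_\star\rfloor$.

\emph{Step 1: a finer recursion.} We claim that w.h.p., for all $t<\min(t',N)$,
\begin{equation}\label{fine}
 \alpha_{t+1}=\Lambda_t\alpha_t+Z_t+O(n^{-0.7}),\qquad Z_t=2\av{z,g_t(\tau_t\tilde\phi_t,y)} .
\end{equation}
By \eqref{omega}, $\omega_t\le Cn^{-0.45}$ and $\|\hat p\|_m\lesssim n^{-0.45}$. By Lemma~\ref{smooth}(a),(b),
\[
 \E_\phi|g(\hat p_a+\tau_a\phi)-g(\tau_a\phi)|^2\lesssim|\hat p_a|+|\hat p_a|^2 .
\]
By Lemma~\ref{var}, $2\av{z,g^t}-Z_t$ is within $\tO(n^{-0.725})$ of its conditional mean $2\av{z,\mu}$, with conditional
probability $1-O(L^{-2})$. Taylor expansion gives
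\[
 \mu_a=T_t(y_a)\hat p_a+\tO\bigl(|\hat p_a|^2+|\hat p_a|(\ell_a+\omega_t^2)\bigr).
\]
Hence $\av{z,\mu}=\av{T_tz,v}+\av{T_tz,\xi}+\tO(n^{-0.9})$. By \eqref{lln},
$\av{T_tz,v}=\alpha_t\E[y^2T_t]+\tO(n^{-0.95})$.

To bound $\av{T_tz,\xi}$, note that $T_tz$ is a bounded combination of the two fixed vectors $z$ and $T^\circ(y)z$. Let $f$ be either of
them. At each time $k<t$, apply \eqref{lin} to $P^\perp f$. At that time $\|\mu\|_m\lesssim n^{-0.45}$ and $\|P^\perp g^k\|_m\ge c$, so
\[
 |f^\UH w_k|=\frac{|(P^\perp f)^\UH(\mu+\zeta)|}{\|P^\perp g^k\|}\lesssim n^{-0.45}\|f\| .
\]
As $\xi\in W_{t-1}$ and $\cE_t\lesssim n^{-1/2}$, we get $\av{T_tz,\xi}\lesssim n^{-0.95}$. Finally, \eqref{P1} gives
$d_t=\E T_t+\tO(n^{-0.45})$. Substituting in \eqref{beta} proves \eqref{fine}.

\emph{Step 2: the noise does not cancel.} Stop at $t'$ or at the first failure of one of the estimates above, and set later increments
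to zero. Put
\[
 \Pi_t=\Lambda_0\cdots\Lambda_{t-1},\qquad S_t=\alpha_0+\sum_{k<t}Z_k/\Pi_{k+1}.
\]
Before stopping, $\Pi_t\asymp\Lambda_\star^t$ and $|\alpha_t/\Pi_t-S_t|\le Cn^{-0.7}$. Given $\cF_k$, the number $\Pi_{k+1}$ is known.
The law of $Z_k$ is rotation invariant, because that of $\tilde\phi_k$ is and $g_k$ is equivariant. By Lemma~\ref{var} and
$\nu_k\ge c$, we have $\E[|Z_k|^2\mid\cF_k]\le C/m$. Thus
\[
 \E[|S_N-S_1|^2\mid\cF_1]\le C/m .
\]
For rotation invariant $Z$, Jensen's formula gives $\E\log|a+Z|=\E\log\max(|a|,|Z|)\ge\log|a|$. Therefore
\[
 \E[\log|S_N/S_1|\mid\cF_1]\ge0 .
\]

We may assume $t'>0$. The variable $Z_0$ is an average of i.i.d.\ rotation invariant variables with variance bounded below and third
moment bounded above. By the central limit theorem, w.h.p.\ $|S_1|\ge(\sqrt m\log n)^{-1}$. On this event the second moment bound gives
$\E[\log^+|S_N/S_1|\mid\cF_1]\le C\log\log n$. Since the logarithm has nonnegative mean, its negative part obeys the same bound.
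By Markov's inequality,
\[
 \mathbb P\bigl(|S_N|\le n^{-\eta'/4}|S_1|\bigm|\cF_1\bigr)\le\frac{C\log\log n}{\eta'\log n}.
\]
So w.h.p.\ $|S_N|\ge n^{-1/2-\eta'/2}$. If $t'>N$, this gives $|\alpha_N|\ge cn^{-0.45+\eta'/2}$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T4}}\label{D}
\begin{proof}[Proof of Theorem~\ref{T1}]
Passing to subsequences, we may assume that $(|\alpha_0|,\sigma_0)$ converges. If the limit of $|\alpha_0|$ is positive, apply
Theorem~A and Theorem~\ref{T3}. Otherwise we are in case (I). By \eqref{rec} and Lemma~\ref{stable},
\[
 |\alpha_t|\le C\Lambda_\star^t\bigl(|\alpha_0|+\tO(n^{-1/2})\bigr)\qquad(t\le t_1).
\]
Taking $\iota$ small in terms of $\eta$ proves the last assertion of the theorem. It also shows that $t_1\to\infty$.
Proposition~\ref{escape} gives $t_1\le(1+\eta/2)t_n$ w.h.p.

At time $t_1$ the state is nondegenerate and $a_\circ\le|\alpha_{t_1}|\le Ca_\circ$. By \eqref{bstar},
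$\sigma_{t_1}\le b_\star+Ca_\circ+o(1)$. Since $b_\star<\pi/4$, for small $a_\circ$ the state lies in the compact set
$\{a_\circ\le|\alpha|\le1,\ c\le\sigma\le1\}$. By Theorem~A and continuity, every point of this set has a neighborhood that the SE carries
into $\{s<s_\circ/2\}$ in a fixed number of steps. Take a finite subcover. By Lemma~\ref{finite}, the algorithm reaches a nondegenerate
state with $s\le s_\circ$ at a time $t_2\le t_1+C$. Proposition~\ref{finish} completes the proof; its constant is absorbed by the spare
$\eta t_n/2$ iterations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $q_t=|\alpha_t|^2/b_t^2$. By \eqref{P2}, $\hat q_t=q_t+o(1)$ after each nondegenerate step.
Suppose the current squared correlation is $q$ and we use $\mathsf g_{q'}(p/b_t,y)$ with $q'=\max(q,q_0)$. Rotate so that
$\alpha_t\ge0$, and evaluate all functions at $(P,y)$ with $P=\sqrt q\,z+\sqrt{1-q}\,\phi$. Integration by parts in $\phi$ gives
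\[
 \Psi_1=\frac{2\,\E[(z-\sqrt qP)^*\mathsf g_{q'}]}{1-q}=\frac{2\,\E[\mathsf g_q^*\mathsf g_{q'}]}{1-q}.
\]
The next squared correlation predicted by the SE is therefore the continuous function $F(q)$ defined by
\[
 \frac{F(q)}{1-F(q)}=\frac{|\Psi_1|^2}{\Psi_2}
 =\frac{\delta\,|\E\,\mathsf g_q^*\mathsf g_{q'}|^2}{(1-q)^2\,\E|\mathsf g_{q'}|^2}.
\]
For $q\ge q_0$ this equals $\delta\E|\mathsf g_q|^2/(1-q)^2$, so $F(q)>q$ because $\delta>\dB$. For $q\le q_0$, the expansion
$R(x)=x/2+O(x^3)$ gives
\[
 \mathsf g_q(p,y)/\sqrt q=(y^2-1)p+O\bigl(q(1+y+|p|)^7\bigr).
\]
Hence $\Psi_1>0$, and $F(q)/q\to\delta$ uniformly over $0<q\le q_0$ as $q_0\to0$. Since $\delta>2$, for small $q_0$ we have $F(q)>q$ on
all of $(0,1)$. Also $\Lambda^\circ>0$ and $\Lambda_\star^2=\lim_{q\to0}F(q)/q>1$, as required in case (III).

Choose $a_\circ$ so small that $\hat q_t<q_0$ before $t_1$. Up to that time the algorithm is in case (III). By Lemma~\ref{stable} and
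Proposition~\ref{escape}, w.h.p.\ it reaches a nondegenerate state with $q_t\ge c$ in $O(\log n)$ steps. On $[c,1-q_0/2]$ the function
$F(q)-q$ is bounded below by a positive constant. By Lemma~\ref{finite}, after a bounded number of further steps we have
$\hat q_t\ge1-q_0$.

The next step produces a nondegenerate state whose $(|\alpha|,\sigma^2)$ is $(\psi_1,\psi_2)(\sqrt{q_t},1-q_t)+o(1)$. By Lemma~\ref{near},
it has $s\le C\sqrt{q_0}$, where $C$ depends only on $\delta$. This is at most $s_\circ$ for small $q_0$. From then on the algorithm is
AMP.A, and Proposition~\ref{finish} applies.
\end{proof}

\end{document}
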